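# Positive Realization Revisited

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden Markov model computes the probability of a word by multiplying nonnegative matrices. A process of finite rank is described in the same way, by matrices of arbitrary sign. The realization problem, which goes back to Gilbert (1959), asks when the negative entries can be avoided. Its counterpart for weighted automata asks when a $\mathbb Z$-rational series is $\mathbb N$-rational. The latter is known to be decidable over one letter and for commutative series of polynomial growth. We show that both problems are undecidable, already in dimension nine and for inputs guaranteed to take nonnegative values. The existence of a finite-dimensional quantum realization is undecidable as well. We also prove that $\mathbb N$-rationality is decidable for all series of polynomial growth, commutative or not.

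## 1 Introduction

Hidden Markov models are the standard finite-state description of a random sequence of symbols. Such a model assigns a nonnegative matrix to each symbol, and the probability of a word is read off the product of its matrices. Allowing negative entries gives the processes of *finite rank*. These can be minimized, compared and learned by linear algebra, but their coordinates are no longer probabilities of states.

Gilbert [11] conjectured that every stationary process of finite rank has a hidden Markov model, and Dharmadhikari [8] refuted this. Heller [12] then showed that a model exists exactly when there is a suitable invariant polyhedral cone. His criterion does not bound the number of generators of the cone. Finding a criterion that can be tested is known as the *realization problem* [2, 22].

The same question arises for weighted automata. An $\mathbb N$-rational series counts the accepting runs of a finite automaton, and a $\mathbb Z$-rational series is a difference of two such counts. One would like to decide whether the subtraction is needed [4, 13, 14]. To our knowledge, decidability was open in both settings.

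**Related Work.** Over a one-letter alphabet, the theorems of Berstel and Soittola characterize $\mathbb N$-rationality by the dominant poles and give a decision procedure [4, 21]. Control theory has a parallel account of positive linear systems [3]. For several letters, Karhumäki [13] studied the series given by polynomials in the letter counts. Lopez [14] corrected and completed that characterization, proved decidability for commutative series of polynomial growth, and left the noncommutative case open. Vidyasagar [22] gave sufficient conditions for a mixing process to have a hidden Markov model.

Monras and Winter [16] formulated the quantum realization problem in terms of invariant cones. Fanizza, Lumbreras and Winter [9] used the semialgebraic nature of these cones to exhibit processes of finite rank with no quantum model. We use the same property.

It is classical that nonnegativity of a $\mathbb Z$-rational series is undecidable [18]. This does not settle realizability: a failure of nonnegativity has a finite witness, whereas here the positive instances have finite witnesses. Closer to our reduction is the infinite Post correspondence problem [17]. It was applied to probabilistic automata in [5] and to closed semilinear invariants in [10]. Monniaux [15] recently proved that the existence of convex polyhedral invariants is undecidable for programs with linear guards. A weighted automaton has no guards, so we must also account for every incorrect simulation.

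**Contributions.** Our starting point is an idea of Akshay, Bouyer, Krishna, Manasa and Trivedi [1]. They prove undecidability for stochastic timed games in which no opponent checks the simulation. They reduce from *non-halting* and run each test twice, so that an error $\epsilon$ of either sign moves the outcome in a fixed direction, by a multiple of $\epsilon^2$.

We add such a squared error to a rapidly decaying series that has no realization. If the simulated machine halts, every long word contains an early error. The square then dominates, and the sum is realizable. If the machine runs forever, the square fades along the correct simulation and exposes the other term.

The decidability result uses a different argument, an induction over series with values in ordered vector spaces. Table 1 lists the results.

| Input | Question | Status |
|---|---|---|
| Series over one letter | $\mathbb N$-rational? | Dec. [21] |
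| Commutative series of polynomial growth | $\mathbb N$-rational? | Dec. [14] |
| Series of polynomial growth | $\mathbb N$- or $\mathbb R_+$-rational? | **Dec. (Corollary 12)** |
| Nonnegative series | $\mathbb N$- or $\mathbb R_+$-rational? | **Undec. (Theorem 3)** |
| Stationary process of finite rank | Hidden Markov model? | **Undec. (Theorem 6)** |
| Stationary process of finite rank | Quantum model? | **Undec. (Theorem 6)** |

*Table 1. Bold entries are proved below.*

## 2 Series, Processes and Realizations

Let $A$ be a finite alphabet and $\varepsilon$ the empty word. We write $\mathbb Q_+$ and $\mathbb R_+$ for the nonnegative rationals and reals.

**Series.** A *series* is a function on $A^*$. A *representation* of dimension $n$ consists of a row vector $\alpha$, matrices $M_a$ of size $n\times n$ for $a\in A$, and a column vector $\beta$. It defines the series
$$f(w)=\alpha M_w\beta,\qquad M_{a_1\cdots a_r}=M_{a_1}\cdots M_{a_r}.$$
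A series is *$S$-rational* if it has a representation, of any dimension, with all entries in $S$. Representations of dimensions $n$ and $n'$ define the same series iff they agree on words of length less than $n+n'$ [4]. A series has *polynomial growth* if $|f(w)|$ is bounded by a polynomial in $|w|$.

A nonnegative representation can be *trimmed* by deleting the states that lie on no accepting path of positive weight. After this, for all states $i,j$ there are words $x,y$ and a constant $\kappa$ such that
$$(M_w)_{ij}\le \kappa f(xwy)\quad\text{for all }w. \tag{1}$$

A *quantum realization* on $\mathbb C^n$ consists of positive semidefinite matrices $\rho,\Pi$ and completely positive maps $\Phi_a$, that is, maps of the form $X\mapsto\sum_i L_iXL_i^*$. It defines $f(w)=\operatorname{tr}(\Pi\,\Phi_w(\rho))$, where $\Phi_w$ applies the maps in the order of the letters of $w$. This is a real representation on the space of Hermitian matrices. Every $\mathbb R_+$-rational series has a quantum realization, supported on diagonal matrices.

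**Processes.** A *stationary process* is a nonnegative series $P$ with $P(\varepsilon)=1$ and $\sum_aP(wa)=\sum_aP(aw)=P(w)$. A *hidden Markov model* is a nonnegative representation in which $\alpha$ is a probability vector, $\sum_aM_a$ is stochastic and $\beta$ is the all-ones vector. A *quantum model* is a quantum realization in which $\operatorname{tr}\rho=1$, $\Pi=I$ and $\sum_a\Phi_a$ preserves the trace. A hidden Markov model gives a quantum model.

**Example.** Let $d(w)$ be the number of letters $\uparrow$ in $w$ minus the number of letters $\downarrow$. The series $d^2$ and $d(d-1)$ are nonnegative and $\mathbb Z$-rational. The first is the classical example of such a series that is not $\mathbb R_+$-rational: its zero set is not a regular language. Both will serve as obstructions in Section 3.

**Invariant Cones.** Fix a representation $(\alpha,M,\beta)$ of $f$ over $\mathbb Q$. A convex cone $C\subseteq\mathbb R^n$ is *invariant* if $CM_a\subseteq C$ for all $a$, and $x\beta\ge0$ for all $x\in C$. The next lemma collects known arguments [4, 9, 12, 16].

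**Lemma 1.**

(a) *If $f$ is $\mathbb R_+$-rational, then $\alpha$ lies in a polyhedral invariant cone. If $f$ is $\mathbb Q_+$-rational, the cone can be taken rational.*

(b) *If $f$ has a quantum realization, then $\alpha$ lies in a closed semialgebraic invariant cone.*

(c) *Suppose the representation is over $\mathbb Z$ and $f\ge0$. If a rational polyhedral invariant cone contains $\alpha M_w$ for all but finitely many $w$, then $f$ is $\mathbb N$-rational.*

*Proof.* For (a) and (b), let $(\alpha',M',\beta')$ be the given realization. Let $K$ be the nonnegative orthant in case (a) and the positive semidefinite cone in case (b). The set
$$W=\{(x,x') : xM_w\beta=x'M'_w\beta'\text{ for all }w\}$$
is a linear subspace, and it is rational if both representations are. The cone $\{x:\exists x'\in K,\ (x,x')\in W\}$ contains $\alpha$ and is invariant. It is polyhedral in case (a). In case (b) it is semialgebraic by the Tarski–Seidenberg theorem, and we take its closure.

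For (c), let $C$ be the cone. By Gordan's lemma the monoid $C\cap\mathbb Z^n$ is finitely generated. Let $\Gamma$ consist of its generators, of $\alpha$, and of the vectors $\alpha M_w$ outside $C$. For $\gamma\in\Gamma$ we have $\gamma\beta\in\mathbb N$, and each $\gamma M_a$ is an $\mathbb N$-combination of elements of $\Gamma$. These coefficients form a representation of $f$ over $\mathbb N$ with state set $\Gamma$. ∎

**Realization Problems.** The input is a representation, over $\mathbb Z$ for a series and over $\mathbb Q$ for a process. The question is whether a realization of a specified kind exists, in any finite dimension.

**Theorem 2.**

1. *For nonnegative series given in dimension 9, each of $\mathbb N$-rationality, $\mathbb R_+$-rationality and the existence of a quantum realization is undecidable.*
2. *For stationary processes given in dimension 9, the existence of a hidden Markov model and the existence of a quantum model are undecidable.*
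3. *For $\mathbb Z$-rational series of polynomial growth, $\mathbb N$-rationality and $\mathbb R_+$-rationality coincide and are decidable.*

Section 3 proves the first two items and Section 4 the third.

## 3 Undecidability Results for Realization

We treat series first, and then turn the same instances into stationary processes.

### 3.1 Realization of series

Fix a deterministic Turing machine $\mathcal U$ whose halting problem is undecidable.

**Theorem 3.** *There are fixed triangular $9\times9$ integer matrices and fixed integer vectors $\beta_0,\beta_1$ with the following property. From an input of $\mathcal U$ one can compute an initial vector in $\mathbb Z^9$ such that the series $F_0,F_1$ with final vectors $\beta_0,\beta_1$ are nonnegative, and:*

- *if $\mathcal U$ halts, then $F_0$ and $F_1$ are $\mathbb N$-rational;*
- *otherwise $F_0$ is not $\mathbb R_+$-rational and $F_1$ has no quantum realization.*

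We use the usual encoding of computations as correspondences, recalled in Appendix A. It gives a fixed alphabet $E$, fixed nonerasing morphisms $\varphi,\psi:E^*\to\{1,2\}^*$, and a word $c\in\{1,2\}^+$ computed from the input, such that
$$\mathcal U\text{ runs forever}\iff \varphi(\omega)=c\,\psi(\omega)\text{ for some infinite word }\omega\text{ over }E. \tag{2}$$
Let $A=E\cup\{\uparrow,\downarrow\}$. On both new letters let $\varphi$ take the value $3$ and $\psi$ the value $1$. For a finite or infinite string $s$ of digits, let $[s]$ be the decimal number $0.s$. Put
$$\delta(w)=[\varphi(w)]-[c\,\psi(w)],\qquad p(w)=10^{-|\varphi(w)|},\qquad q(w)=10^{-|c\,\psi(w)|},\qquad r(w)=25^{-|w|}.$$
The number $\delta(w)$ is the simulation error. With $d$ as in the Example, define
$$f_\sigma=\delta^2+r\,d\,(d-\sigma),\qquad \sigma\in\{0,1\}.$$
Both series are nonnegative, since $d$ takes integer values.

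Appending a letter $a$ has the following effect:
$$\delta\mapsto\delta+[\varphi(a)]\,p-[\psi(a)]\,q,\qquad p\mapsto10^{-|\varphi(a)|}p,\qquad q\mapsto10^{-|\psi(a)|}q,$$
$$d\mapsto d+d(a),\qquad r\mapsto r/25.$$
Hence the vector
$$x(w)=(\delta^2,\ \delta p,\ \delta q,\ p^2,\ pq,\ q^2,\ rd^2,\ rd,\ r)$$
satisfies $x(wa)=x(w)M_a$, where the triangular matrices $M_a$ are obtained by expanding these rules. They do not depend on $c$. Moreover $f_\sigma(w)=x(w)\beta_\sigma$, where $x\beta_\sigma=x_1+x_7-\sigma x_8$.

Let $\ell$ be the greatest length of a word $\varphi(a)$ or $\psi(a)$. Then $100^{\ell}M_a$ and $100^{|c|}x(\varepsilon)$ are integral. These are the data of Theorem 3, and
$$F_\sigma(w)=100^{|c|+\ell|w|}f_\sigma(w).$$
This rescaling does not affect invariant cones, $\mathbb R_+$-rationality or quantum realizability.

**Lemma 4.** *If $\mathcal U$ halts, then $F_0$ and $F_1$ are $\mathbb N$-rational.*

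*Proof.* Write a vector of $\mathbb R^9$ as $(x_1,y)$ and use the maximum norm for $y\in\mathbb R^8$. Let $(x_1',y')=(x_1,y)M_a$. The first five entries of $y'$ are at most $\frac3{10}\|y\|$ in absolute value, and the last three at most $\frac4{25}\|y\|$. In the expansion of the new $\delta^2$, the coefficients of the entries of $y$ have absolute values summing to at most $8$. Thus
$$\|y'\|\le\tfrac12\|y\|,\qquad x_1'\ge x_1-8\|y\|.$$
It follows that the rational polyhedral cone $C=\{(x_1,y):x_1\ge16\|y\|\}$ is invariant, for either final vector.

Extend $\delta$ to infinite words $\omega$ over $A$. For every prefix $w$ of $\omega$ we have $|\delta(\omega)-\delta(w)|\le10^{-|w|}$, so the extension is continuous.

Suppose $\delta(\omega)=0$. Infinite decimal expansions with digits $1,2,3$ are unique, so $\varphi(\omega)=c\,\psi(\omega)$. The right side has no digit $3$, so $\omega$ is a word over $E$. This contradicts (2).

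By compactness, $|\delta(\omega)|\ge\eta$ for some $\eta>0$ and all $\omega$. Therefore $\delta(w)^2\ge\eta^2/4$ for all long enough $w$. The other eight entries of $x(w)$ are at most $2^{-|w|}$ in absolute value. So $x(w)\in C$ for all long enough $w$, and Lemma 1(c) applies. ∎

**Lemma 5.** *If $\mathcal U$ runs forever, then $F_0$ is not $\mathbb R_+$-rational and $F_1$ has no quantum realization.*

*Proof.* For real $t$ put $z_t=(0,0,0,0,0,0,t^2,t,1)$. Then
$$z_tM_\uparrow=z_{t+1}/25,\qquad z_tM_\downarrow=z_{t-1}/25.$$
Let $w_n$ be the prefix of length $n$ of a solution of (2). The strings $\varphi(w_n)$ and $c\,\psi(w_n)$ share their first $n$ digits. Hence $|\delta|$, $p$ and $q$ are at most $10^{-n}$ at $w_n$, while $d(w_n)=0$. So
$$25^n\,x(w_n)\longrightarrow z_0.$$
Every closed invariant cone $C$ containing $x(\varepsilon)$ therefore contains $z_t$ for all $t\in\mathbb Z$.

Suppose $F_1$ has a quantum realization, and take $C$ from Lemma 1(b). The set $\{t:z_t\in C\}$ is semialgebraic and contains $\mathbb Z$, so it contains a half-line. It is closed under $t\mapsto t\pm1$, so it contains $\frac12$. But $z_{1/2}\beta_1=-\frac14$, which contradicts invariance.

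Suppose $F_0$ is $\mathbb R_+$-rational, and take $C$ from Lemma 1(a). The vectors of $C$ whose first six entries vanish form a cone $C'$ with finitely many nonzero generators. Identify $x\in C'$ with the polynomial $x_7+2x_8m+x_9m^2$ in the variable $m$. Applying powers of $M_\uparrow$ or $M_\downarrow$, and then $\beta_0$, shows that this polynomial is nonnegative on $\mathbb Z$.

For $t\in\mathbb Z$, the vector $z_t$ corresponds to $(m+t)^2$. It is a nonnegative combination of the generators and vanishes at $-t$, so some generator vanishes at $-t$. Finitely many nonzero polynomials cannot have all integers among their roots. ∎

Lemmas 4 and 5 prove Theorem 3.

Two letters suffice if dimension $9|A|$ is allowed. Encode the $i$-th letter by $0^{i-1}1$ and give the value zero to words that are not encodings. Realizations pass to the encoded series by a product with the decoding automaton, and back by composition along code words.

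### 3.2 Realization of stationary processes

**Theorem 6.** *Consider stationary processes over a fixed alphabet, given by rational representations of dimension 9. It is undecidable whether such a process has a hidden Markov model, even if it is guaranteed to have a quantum model on a space of dimension at most 5. It is also undecidable whether such a process has a quantum model.*

*Proof.* The process will emit independent random words separated by a new letter $\diamond$.

Start from $f=f_\sigma$ and its representation $(\alpha,M,\beta)$. Multiply the matrices by a positive rational small enough that $G=\sum_{w\in A^*}M_w$ converges absolutely. Then $G=(I-\sum_aM_a)^{-1}$ is rational. Since $f(\varepsilon)=[c]^2>0$, we can rescale $\alpha$ so that $\alpha G\beta=1$. We keep the name $f$ for the rescaled series. Put
$$M_\diamond=\beta\alpha,\qquad Z=\alpha G^2\beta,\qquad \pi=\alpha G/Z,\qquad \tau=G\beta,\qquad P(w)=\pi M_w\tau.$$
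Here $Z=\sum_w(|w|+1)f(w)>0$. For words $w,w_0,\dots,w_j$ over $A$, with $j\ge1$,
$$P(w)=\frac1Z\sum_{x,y\in A^*}f(xwy),$$
$$P(w_0\diamond\cdots\diamond w_j)=\frac1Z\Big(\sum_{x\in A^*} f(xw_0)\Big)f(w_1)\cdots f(w_{j-1})\Big(\sum_{y\in A^*} f(w_jy)\Big).$$
So $P$ is nonnegative and depends only on $f$. The matrix $\bar M=M_\diamond+\sum_aM_a$ satisfies $\pi\bar M=\pi$ and $\bar M\tau=\tau$, and $\pi\tau=1$. Hence $P$ is a stationary process. Call it $P_\sigma$.

Suppose $\mathcal U$ halts. By Lemma 4, $f$ has a trimmed nonnegative representation. By (1), the sum $G$ converges for that representation too, so the construction gives a nonnegative representation of $P_\sigma$ with $\tau>0$. Conjugating by $\operatorname{diag}(\tau)$ turns it into a hidden Markov model with a stationary initial distribution.

Suppose $\mathcal U$ runs forever. Since $f(w)=Z\,P(\diamond w\diamond)$, a nonnegative or quantum realization of $P$ gives one of $f$. By Lemma 5, $P_0$ has no hidden Markov model and $P_1$ has no quantum model.

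It remains to give $P_0$ a quantum model in both cases. The column vector
$$v(w)=(\delta,\ p,\ q,\ 5^{-|w|}d,\ 5^{-|w|})^{\mathsf T}$$
satisfies $v(wa)=L_av(w)$ for fixed matrices $L_a$, and $f_0=v_1^2+v_4^2$. This is a quantum realization on $\mathbb C^5$: take $\Phi_a(X)=L_aXL_a^*$, $\rho=v(\varepsilon)v(\varepsilon)^*$, and for $\Pi$ the projection on coordinates 1 and 4.

Choose the scaling factor above small enough for this realization as well, and apply the construction to it. The new map $\Phi_\diamond(X)=\operatorname{tr}(\Pi X)\rho$ is completely positive. The new initial and final matrices are positive semidefinite. If $T$ is the final matrix, the identity $\bar M\tau=\tau$ reads $\sum_iL_i^*TL_i=T$, where the sum runs over the operators of all the maps. Thus each $L_i$ preserves $\ker T$. On $\mathbb C^5/\ker T$, with the inner product given by $T$, we obtain a quantum model. ∎

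For a fixed number of states, the existence of a model is a first-order statement about the reals, and so is decidable. Consequently no computable function of the input bounds the size of the smallest hidden Markov model, or of the smallest quantum model.

## 4 Decidability Results for Polynomial Growth

The integer series $F_0$ and $F_1$ grow exponentially. We now show that polynomial growth makes $\mathbb N$-rationality decidable.

**Finite Order.** Extend every series linearly to the algebra $\mathbb Q\langle A\rangle$ of rational combinations of words. Let $\mu$ be a morphism from $A^*$ to a finite monoid. The differences $w-w'$ with $\mu(w)=\mu(w')$ span a two-sided ideal $J$, and we put $J^0=\mathbb Q\langle A\rangle$. A series has *order at most $k$* for $\mu$ if it vanishes on $J^{k+1}$.

We use Schützenberger's theorem [19; 4, Chapter 9]: *a $\mathbb Z$-rational series of polynomial growth has a representation over $\mathbb Q$ by block upper triangular matrices whose block diagonal parts generate a finite monoid.* Let $\mu(w)$ be the block diagonal part of $M_w$. Elements of $J$ are then represented by strictly block triangular matrices. With $k+1$ blocks, the series has order at most $k$.

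**Patterns.** A *loop* is a nonempty word $u$ with $\mu(u)$ idempotent. A *pattern* is a tuple $\theta=(v_0,u_1,v_1,\dots,u_j,v_j)$ of words, where $j\ge0$ and each $u_i$ is a loop.

For a loop $u$ we have $u^{k+1}(u-1)^{k+1}\in J^{k+1}$. Hence, for $m>k$,
$$u^m\equiv u^{k+1}\sum_{i=0}^k\binom{m-k-1}{i}(u-1)^i\pmod{J^{k+1}}. \tag{3}$$
So if $f$ has order at most $k$, there is a polynomial $f_\theta$ such that
$$f_\theta(m_1,\dots,m_j)=f(v_0u_1^{m_1}v_1\cdots u_j^{m_j}v_j)\qquad\text{whenever all }m_i>k.$$
Call a polynomial *top-positive* if each of its monomials that is maximal for divisibility has a positive coefficient. The zero polynomial is top-positive. This condition comes from the commutative theory [13, 14].

**Lemma 7.** *If $f$ has polynomial growth, has order at most $k$ and is $\mathbb R_+$-rational, then every $f_\theta$ is top-positive.*

*Proof.* Take a trimmed nonnegative representation. By (1), each $M_{u_i}$ has spectral radius at most 1. By the Perron–Frobenius theorem, its eigenvalues of modulus 1 are roots of unity. So there is $e\ge1$ such that, along multiples $m$ of $e$, every entry of every $M_{u_i}^m$ is a polynomial in $m$ plus an exponentially small term. That polynomial is zero or has a positive leading coefficient.

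Expand the matrix product and drop the small terms. We get a nonnegative combination $H$ of products $h_1(m_1)\cdots h_j(m_j)$, where each $h_i$ has a positive leading coefficient. Along every ray through a point with positive integer coordinates, the polynomial $f_\theta-H$ tends to zero, so it vanishes on that ray. Thus $f_\theta=H$.

Each product has one monomial that all its other monomials divide, and this one has a positive coefficient. A nonnegative combination of such products is top-positive. ∎

For the converse we need a statement that is stable under taking differences. Let $V$ be any $\mathbb Q$-vector space. Let $V_+\subseteq V$ contain $0$ and be closed under sums and multiplication by $\mathbb Q_+$.

A series $g:A^*\to V$ is *realizable* if it is a finite sum $\sum_i\lambda_iR_i$ with $\lambda_i\in V_+$ and each $R_i$ an $\mathbb N$-rational series. It is *increasing* for $\mu$ if, for every pattern, there is $N$ such that
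$$g\big(v_0\,u_1^{m_1}(u_1-1)\,v_1\cdots u_j^{m_j}(u_j-1)\,v_j\big)\in V_+\qquad\text{whenever all }m_i\ge N. \tag{4}$$
For $j=0$ this says that $g$ takes its values on words in $V_+$.

**Lemma 8.** *A series that has order at most $k$ and is increasing, for the same $\mu$, is realizable.*

The difficulty is that $N$ depends on the pattern, while a realization must use one threshold in all contexts. Letting $V$ vary will supply this uniformity. We need two auxiliary facts. The first is due to Brown [6], and Appendix B recalls a proof.

**Lemma 9.** *Let $E$ be a finite alphabet and $\nu$ a morphism from $E^+$ to a finite semigroup. Let $\mathcal L\subseteq E^*$ be infinite and closed under factors. Then there is a finite set $B\subseteq E^+$ of words with a common idempotent image such that $\mathcal L$ meets $B^n$ for every $n$.*

**Lemma 10.** *Let $k\ge0$, and let $\mathcal L\subseteq A^*$ be infinite and closed under factors. There are a finite set $B$ of loops, an integer $L$, and an idempotent $e$ of the algebra $\mathcal A=\mathbb Q\langle A\rangle/J^{k+1}$ such that:*

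1. *$\mathcal L$ meets $B^n$ for every $n$;*
2. *if $b_1\cdots b_L\in\mathcal L$ with all $b_i\in B$, then every element of $B$ occurs among the $b_i$;*
3. *in $\mathcal A$ we have $eb=be=b$ and $b\equiv e\pmod J$ for all $b\in B$.*

*Proof.* Lemma 9, applied to $\mu$, gives a set $B_0$ of loops with a common image. Now regard $B_0$ as an alphabet, and consider the sequences over it whose concatenation lies in $\mathcal L$. Identify two sequences of length at least $k+1$ if they have the same first $k+1$ terms and the same last $k+1$ terms. This is a congruence of finite index, and no shorter nonempty sequence is idempotent for it.

Apply Lemma 9 again. We get a set $B$ satisfying item 1, whose elements are products of words of $B_0$. They all begin with the same product $p=u_1\cdots u_{k+1}$ of $k+1$ words of $B_0$, and they all end with the same such product $p'$. Shrink $B$ to a minimal subset satisfying item 1. Item 2 then follows from minimality and closure under factors.

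Fix $b\in B$ and put $e=1-(1-b^{k+1})^{k+1}$ in $\mathcal A$. The element $e(1-e)$ is a multiple of $b^{k+1}(1-b)^{k+1}=0$, so $e$ is idempotent. Modulo $J$, it equals every word of $B_0$ and of $B$.

We show that $ep=p$. Since $e\in b\mathcal A\subseteq p\mathcal A$, we can write $(1-e)p=pz_0$, and then $epz_0=0$. Define $z_{i+1}=u_{k+1-i}z_i$ for $0\le i\le k$. If $z_i\in J^i$, then
$$0=epz_0=(e\,u_1\cdots u_{k+1-i})\,z_i\equiv u_{k+1-i}\,z_i=z_{i+1}\pmod{J^{i+1}}.$$
By induction, $pz_0=z_{k+1}=0$ in $\mathcal A$. So $ep=p$, and symmetrically $p'e=p'$. This gives item 3. ∎

*Proof of Lemma 8.* We use induction on $k$, for all $A$, $\mu$, $V$ and $V_+$ at once. For $k=-1$ the series is zero. Let $k\ge0$.

Let $\star$ be a new letter. For $z\in J$, define a series $g_z$ by $g_z(v\star v')=g(vzv')$ for $v,v'\in A^*$. Give it the value zero on words that do not contain exactly one $\star$. Put
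$$\mathcal C=\{z\in J: g_z\text{ is realizable}\}.$$
This set is closed under nonnegative rational combinations, and membership depends only on $z$ modulo $J^{k+1}$.

**Step 1: Differences of high powers lie in $\mathcal C$.** For a nonempty sequence $s=(s_1,\dots,s_l)$ of loops, put
$$D_s(m)=s_1^m(s_1-1)\cdots s_l^m(s_l-1).$$
It lies in $J$ for $m\ge1$. We claim that $D_s(m)\in\mathcal C$ for all large $m$.

By (3), there is a series $G$ with values in the polynomial space $V[t]$ whose specialization at $t=m$ is $g_{D_s(m)}$, for every $m>k$. Let $V[t]_+$ consist of the polynomials whose values at all large integers lie in $V_+$.

Let $\mu'$ be the quotient map of $(A\cup\{\star\})^*$ by the congruence of finite index that identifies:

- words without $\star$ that have the same $\mu$-image;
- words $v\star v'$ and $w\star w'$ with one $\star$, when $\mu(v)=\mu(w)$ and $\mu(v')=\mu(w')$;
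- all words with at least two occurrences of $\star$.

Let $J'$ be its ideal. We have
$$v\star v'-w\star w'=(v-w)\star v'+w\star(v'-w').$$
Hence, for any element of $(J')^k$, the part with exactly one $\star$ lies in $\sum_{a+b=k}J^a\star J^b$. Replacing $\star$ by an element of $J$ sends this part into $J^{k+1}$. So $G$ has order at most $k-1$ for $\mu'$.

Next consider a pattern for $\mu'$. The value in (4) for $G$ is zero unless the loops avoid $\star$ and the words $v_i$ contain exactly one $\star$ in total. In that case, its specialization at $t=m$ is an instance of (4) for $g$, with the additional loops $s_1,\dots,s_l$. It lies in $V_+$ once $m$ and all the $m_i$ exceed the threshold of that larger pattern. So $G$ is increasing.

The induction hypothesis gives a *finite* sum $G=\sum_i\lambda_i(t)R_i$ with $\lambda_i\in V[t]_+$. For large $m$, all the $\lambda_i(m)$ lie in $V_+$. This proves the claim.

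**Step 2: Every long word can be shortened.** Call a word $y$ *reducible* if $y-y'\in\mathcal C$ for some shorter word $y'$. Let $\mathcal L$ be the set of words with no reducible factor. We claim that $\mathcal L$ is finite.

Otherwise take $B$, $L$ and $e$ from Lemma 10 and compute in $\mathcal A$. Put $N_b=b-e$ for $b\in B$, and $N_s=N_{s_1}\cdots N_{s_l}$ for a nonempty sequence $s$ over $B$. Then $eN_b=N_be=N_b$, and $N_s=0$ when $|s|>k$.

By Step 1 we can fix $m\ge1$ with $D_s(m)\in\mathcal C$ for all $s$ with $1\le|s|\le k$. Since $b^m(b-1)=(e+N_b)^mN_b$, there are constants $\kappa_{s,s'}$ such that
$$D_s(m)=N_s+\sum_{|s|<|s'|\le k}\kappa_{s,s'}N_{s'}. \tag{5}$$

Take $y=b_1\cdots b_n\in\mathcal L$ with all $b_i\in B$ and $n$ large. Let $n_s$ count the occurrences of $s$ as a scattered subsequence of $(b_1,\dots,b_n)$. Expanding $y=\prod_i(e+N_{b_i})$ gives
$$y-b_1=\sum_{1\le|s|\le k}n_sN_s-N_{b_1}.$$
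By item 2 of Lemma 10,
$$\binom{\lfloor n/L\rfloor}{|s|}\le n_s\le n^{|s|}.$$
Define numbers $\gamma_s$, in order of increasing length, by
$$\gamma_s=n_s-\mathbf 1_{s=(b_1)}-\sum_{|s'|<|s|}\gamma_{s'}\kappa_{s',s}.$$
By (5), $y-b_1=\sum_s\gamma_sD_s(m)$. By induction on $|s|$, we have $\gamma_s=n_s+O(n^{|s|-1})$, which is positive for large $n$. Hence $y-b_1\in\mathcal C$ and $y$ is reducible, a contradiction.

**Step 3: The realization.** The following construction is in the style of the residual transducers of [7, 14].

For $p\in\mathcal L$ and $a\in A$, fix a sequence of replacements $xyx'\to xy'x'$, with $y'$ shorter than $y$ and $y-y'\in\mathcal C$, that leads from $pa$ to a word $p\cdot a\in\mathcal L$. Each replacement contributes the series
$$v\mapsto g(xyx'v)-g(xy'x'v)=g_{y-y'}(x\star x'v).$$
This series is realizable, because fixing a prefix and restricting the alphabet preserve $\mathbb N$-rationality. Summing over the replacements gives a realizable series $G_{p,a}$ with
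$$g(pav)=g((p\cdot a)v)+G_{p,a}(v)\qquad\text{for all }v\in A^*.$$

The transitions $p\mapsto p\cdot a$ define a finite automaton with initial state $\varepsilon$. Let $K_p$ be the regular language of words leading to $p$. Telescoping along a word gives
$$g=\sum_{p}g(p)\,\mathbf 1_{K_p}+\sum_{p,a}\mathbf 1_{K_pa}*G_{p,a},$$
where $(R*G)(w)=\sum_{w=uv}R(u)G(v)$ is the Cauchy product. Each $g(p)$ lies in $V_+$. Indicators of regular languages are $\mathbb N$-rational, and so are Cauchy products of $\mathbb N$-rational series. Hence $g$ is realizable. ∎

**Theorem 11.** *Let $f$ be a $\mathbb Z$-rational series of polynomial growth, of order at most $k$ for $\mu$. The following are equivalent:*

1. *$f$ is $\mathbb N$-rational;*
2. *$f$ is $\mathbb R_+$-rational;*
3. *$f_\theta$ is top-positive for every pattern $\theta$.*

*Proof.* Item 1 implies item 2, and item 2 implies item 3 by Lemma 7.

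Assume item 3. For large exponents, the value in (4) is the polynomial $\Delta$ obtained from $f_\theta$ by taking one forward difference in each variable. This operation kills the monomials that miss a variable. It sends any other monomial $\prod m_i^{a_i}$ to $\prod a_im_i^{a_i-1}$ plus a combination of proper divisors of that monomial. Hence $\Delta$ is top-positive.

Each non-maximal monomial of $\Delta$ is at most $1/\min_im_i$ times a maximal one. So $\Delta\ge0$ when all the $m_i$ are large. Thus $f$ is increasing for $V=\mathbb Q$ and $V_+=\mathbb Q_+$.

By Lemma 8, $f$ is $\mathbb Q_+$-rational. Apply Lemma 1(a) to an integer representation of $f$, and then Lemma 1(c). This shows that $f$ is $\mathbb N$-rational. ∎

**Corollary 12.** *It is decidable whether a $\mathbb Z$-rational series of polynomial growth is $\mathbb N$-rational. If it is, a representation over $\mathbb N$ can be computed.*

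*Proof.* A representation as in Schützenberger's theorem can be found by enumeration, since equality of series is decidable and finiteness of a finitely generated matrix monoid is semidecidable. This gives $\mu$ and $k$.

Now run two enumerations in parallel. One looks for a representation of $f$ over $\mathbb N$. The other computes the polynomials $f_\theta$ by (3) and looks for one that is not top-positive. By Theorem 11, exactly one of them succeeds. ∎

## 5 Discussion

Heller's criterion cannot be turned into an algorithm for general processes of finite rank, and neither can its quantum analogue. For integer series, polynomial growth is enough to recover decidability. Two points explain the contrast.

- In Section 3, the squared error and the obstruction decay at different exponential rates. The obstruction becomes visible only in the limit along an infinite computation.
- Under polynomial growth, every obstruction already shows when finitely many factors of a single word are pumped. Negative instances therefore have finite witnesses.

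Several questions remain. In dimension at most two, every nonnegative series is $\mathbb R_+$-rational, because closed convex cones in the plane are polyhedral. Our reduction says nothing about dimensions three to eight. The procedure of Corollary 12 comes with no complexity bound. Finally, we do not know whether quantum realizability is decidable under polynomial growth. The series $d^2$ and $d(d-1)$ show that its criterion would have to differ from Theorem 11.

## References

1. S. Akshay, P. Bouyer, S. N. Krishna, L. Manasa, A. Trivedi. Stochastic timed games revisited. *MFCS*, 2016.
2. B. D. O. Anderson. The realization problem for hidden Markov models. *Math. Control Signals Systems* 12, 1999.
3. L. Benvenuti, L. Farina. A tutorial on the positive realization problem. *IEEE Trans. Automat. Control* 49, 2004.
4. J. Berstel, C. Reutenauer. *Noncommutative Rational Series with Applications*. Cambridge University Press, 2011.
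5. V. D. Blondel, V. Canterini. Undecidable problems for probabilistic automata of fixed dimension. *Theory Comput. Syst.* 36, 2003.
6. T. C. Brown. An interesting combinatorial method in the theory of locally finite semigroups. *Pacific J. Math.* 36, 1971.
7. T. Colcombet, G. Douéneau-Tabot, A. Lopez. ℤ-polyregular functions. *LICS*, 2023.
8. S. W. Dharmadhikari. Functions of finite Markov chains. *Ann. Math. Statist.* 34, 1963.
9. M. Fanizza, J. Lumbreras, A. Winter. Quantum theory in finite dimension cannot explain every general process with finite memory. *Comm. Math. Phys.* 405, 2024.
10. N. Fijalkow, E. Lefaucheux, P. Ohlmann, J. Ouaknine, A. Pouly, J. Worrell. On the Monniaux problem in abstract interpretation. *SAS*, 2019.
11. E. J. Gilbert. On the identifiability problem for functions of finite Markov chains. *Ann. Math. Statist.* 30, 1959.
12. A. Heller. On stochastic processes derived from Markov chains. *Ann. Math. Statist.* 36, 1965.
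13. J. Karhumäki. Remarks on commutative N-rational series. *Theoret. Comput. Sci.* 5, 1977.
14. A. Lopez. Commutative ℕ-rational series of polynomial growth. *STACS*, 2025.
15. D. Monniaux. The existence of polyhedral invariants is undecidable for linear systems. arXiv:2609.31146, 2026.
16. A. Monras, A. Winter. Quantum learning of classical stochastic processes: the completely positive realization problem. *J. Math. Phys.* 57, 2016.
17. K. Ruohonen. Reversible machines and Post's correspondence problem for biprefix morphisms. *Elektron. Informationsverarb. Kybernet.* 21, 1985.
18. A. Salomaa, M. Soittola. *Automata-Theoretic Aspects of Formal Power Series*. Springer, 1978.
19. M.-P. Schützenberger. Finite counting automata. *Information and Control* 5, 1962.
20. I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.* 72, 1990.
21. M. Soittola. Positive rational sequences. *Theoret. Comput. Sci.* 2, 1976.
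22. M. Vidyasagar. The complete realization problem for hidden Markov models: a survey and some new results. *Math. Control Signals Systems* 23, 2011.

## Appendix

### A Turing Machines

We justify (2). Assume that the tape of $\mathcal U$ is infinite to the right, that the head never leaves it, and that $\mathcal U$ halts when no transition applies. Write a configuration as $xqy\#$, where $q$ is the state and the head scans the first letter of the nonempty word $y$. Let $\square$ be the blank. On input $z$, the initial configuration is $c=q_0z\square\#$.

The alphabet $E$ consists of the following pairs, and $\varphi,\psi$ are the two projections:

- $(a,a)$ for each tape letter $a$, and $(\#,\square\#)$;
- $(qa,\ a'q')$ if, in state $q$ reading $a$, the machine writes $a'$, enters $q'$ and moves right;
- $(bqa,\ q'ba')$ for each tape letter $b$, if it moves left instead.

A configuration $C$ equals $\varphi(w)$ for some $w$ iff it is not halting. In that case $w$ is unique, and $\psi(w)$ is the next configuration with one blank added.

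Suppose $\varphi(\omega)=C\,\psi(\omega)$. The symbol $\#$ occurs in a first component only on its own, so $\omega=w\omega'$ with $\varphi(w)=C$. Cancelling $C$ gives $\varphi(\omega')=\psi(w)\,\psi(\omega')$, the same equation for the next configuration. By induction, the computation from $C$ is infinite.

Conversely, concatenating the words $w$ along an infinite computation gives a solution. Finally, encode all symbols by distinct words of equal length over $\{1,2\}$. This does not change the solutions.

### B Details for Section 4

*Proof of Lemma 9.* Simon's factorization forest theorem [20] gives a bound $H$ such that every nonempty word labels the root of a tree of height at most $H$ of the following kind. Leaves are labelled by letters, and each inner node by the concatenation of its children's labels. An inner node has either two children, or children with a common idempotent image under $\nu$.

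Suppose no set $B$ as in the lemma exists. Then for each $\ell$ there is $n(\ell)\ge2$ such that no word of $\mathcal L$ is a product of more than $n(\ell)$ nonempty words of length at most $\ell$ with a common idempotent image.

Put $\ell_0=1$ and $\ell_{i+1}=\ell_i\,n(\ell_i)$. Since $\mathcal L$ is closed under factors, induction shows that a word of $\mathcal L$ with a tree of height at most $i$ has length at most $\ell_i$. So all words of $\mathcal L$ have length at most $\ell_H$, although $\mathcal L$ is infinite. ∎
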